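\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tU}{\tilde{U}}

\begin{document}
\title[Periodic Transonic Shocks in Arbitrary Divergent Nozzles]{On the Sharp Well--Posedness of Periodic Transonic Shocks in Arbitrary Divergent Nozzles}
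\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats the quasi--one--dimensional full Euler equations with supersonic inflow and prescribed exit pressure. For every adiabatic exponent $1<\gamma\le3$, every divergent nozzle and a steady transonic shock of any strength, we prove that small periodic boundary perturbations produce a unique nearby periodic solution, which is piecewise $C^1$ and exponentially stable. This removes both the smallness condition on the nozzle and the Mach number restriction from a theorem of Qu, Wang, Yu and Zhang. The range of $\gamma$ is optimal. More precisely, for any $\gamma>1$ the conclusions hold in all divergent nozzles if and only if an explicit function of $\gamma$ and of the shock strength does not exceed one. The main tool is a weighted energy identity that couples the entropy wave to the two acoustic waves.
\end{abstract}
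\maketitle

\section{Introduction}
\subsection{Setting of the problem}
The flow of an ideal polytropic gas through a nozzle of cross section $a(x)$, $0\le x\le L$, is modelled by
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=-k(x)\rho u,\\
&(\rho u)_t+(\rho u^2+p)_x=-k(x)\rho u^2,\\
&(\rho E)_t+(\rho Eu+pu)_x=-k(x)(\rho Eu+pu),
\end{aligned}\right.
\qquad k=\frac{a'}{a}.
\end{equation}
Here $a\in C^2([0,L])$ is positive, $U=(\rho,u,p)^\top$ consists of the density, velocity and pressure, and
\[
E=\frac{u^2}{2}+\frac{p}{(\gamma-1)\rho},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac uc,\qquad \gamma>1 .
\]

\begin{definition}
A {\rm transonic shock solution} consists of a $C^1$ curve $x=\chi(t)\in(0,L)$, a supersonic solution $U_-$ of \eqref{euler} on its left and a subsonic solution $U_+$ on its right. Both have positive components and are $C^1$ up to the boundary. On the curve they obey the Rankine--Hugoniot conditions
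\begin{equation}\label{RH}
[\rho u]=\chi'[\rho],\qquad [\rho u^2+p]=\chi'[\rho u],\qquad [\rho Eu+pu]=\chi'[\rho E],
\end{equation}
where $[f]=f_+-f_-$, and the Lax inequalities $(u-c)_+<\chi'<(u-c)_-$, $\chi'<u_+$.
\end{definition}

Steady solutions of this kind go back to Courant and Friedrichs \cite{CF}; see also \cite{EGM}. Liu \cite{Liu} found that expansion of the duct stabilizes a standing shock and that contraction destabilizes it. Xin and Yin \cite{XY} proved the dynamical stability of symmetric transonic shocks in slowly diverging nozzles. For isentropic flow, Rauch, Xie and Xin \cite{RXX} removed all smallness conditions on the slope and on the shock, and Ohnawa and Suzuki \cite{OS} recently treated barotropic flows that also pass through a sonic throat. The models in \cite{RXX,OS} have no entropy wave. In the full system, a moving shock emits entropy waves, and these generate sound wherever the cross section varies \cite{MC}. In accretion flows the resulting feedback is a known source of instability \cite{FT}.

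We fix a steady transonic shock solution $\tU_\pm(x)$ with its shock at $\tx\in(0,L)$. It is strictly supersonic on $I_-=[0,\tx]$ and strictly subsonic on $I_+=[\tx,L]$, and each branch is continued slightly past $\tx$ as a steady solution. Our only geometric assumption is
\begin{equation}\label{div}
a'(\tx)>0,\qquad a'\ge0\quad\text{on }I_+ .
\end{equation}
We write $u_l=\tilde u_-(\tx)$, $u_r=\tilde u_+(\tx)$ and $M_r=\tilde M_+(\tx)$. As the shock ranges over all strengths, $M_r$ ranges over
\begin{equation}\label{Mrange}
\frac{\gamma-1}{2\gamma}<M_r^2<1 .
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
U(t,0)=\tU_-(0)+b_-(t),\qquad p(t,L)=\tilde p_+(L)+b_+(t),
\end{equation}
with $b=(b_-,b_+)\in C^1([0,\infty);\mathbb R^4)$.

Smooth flows driven by periodic boundary data were studied by Yuan \cite{Yuan} and Qu \cite{Qu}. Periodic transonic shocks were constructed by Zhang, Qu and Yu \cite{ZQY} for isothermal gas, and by Qu and Wang \cite{QW} for the Euler--Poisson system, in both cases for a small source term and a restricted Mach number. The closest work is that of Qu, Wang, Yu and Zhang \cite{QWYZ}. They prove existence and stability of periodic transonic shocks for \eqref{euler}, \eqref{bc} when $1<\gamma<3$ and $a'>0$, under two further hypotheses:
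\begin{itemize}
\item[(H1)] the product of $a'/a$ and the stagnation sound speed is sufficiently small;
\item[(H2)] if $\gamma\le\gamma_c\approx1.347$, the inlet Mach number lies below a critical value.
\end{itemize}
They leave general nozzles as an open problem, and suggest in their Remark 1.3 that (H2) reflects a real instability. We show that neither hypothesis is needed, and we find where instability does begin.

\subsection{Main results}
To compare solutions with different shock positions, let $\psi(y)=y/\tx$ on $I_-$ and $\psi(y)=(L-y)/(L-\tx)$ on $I_+$, and put
\begin{equation}\label{vdef}
\xi=\chi-\tx,\qquad x=y+\psi(y)\xi(t),\qquad v^\pm(t,y)=U_\pm(t,x)-\tU_\pm(x),\quad y\in I_\pm .
\end{equation}
We identify a solution with $(v,\xi)$. Regularity and norms of $v=(v^-,v^+)$ refer to the two closed intervals separately, and $\|\cdot\|$ is the supremum norm in $y$. Set
\[
\cN(t)=|\xi(t)|+\|v(t)\|+\|v_y(t)\| .
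\]
Initial data are called \emph{compatible} if \eqref{bc}, the two relations left in \eqref{RH} after eliminating $\chi'$, and the first derivatives of all these relations along the boundaries hold at $t=0$, with $U_t$ computed from \eqref{euler}. This is necessary for a solution to be $C^1$ on each side of the shock.

The following numbers depend only on $\gamma$ and $M_r$:
\begin{equation}\label{coef}
\begin{gathered}
e_1=\frac{2(\gamma-1)}{\gamma+1}(1-M_r^2),\qquad e_2=(\gamma-1)M_r^2,\qquad n_1=\frac{1-e_1}{M_r},\qquad n_2=\frac{e_2}{M_r},\\
r_j=\frac{1-n_j}{1+n_j},\qquad s_j=\frac{e_j}{1+n_j}\qquad(j=1,2).
\end{gathered}
\end{equation}
By \eqref{Mrange}, $0<e_1<(\gamma-1)/\gamma$. Hence $n_j>0$, $|r_j|<1$ and $s_j>0$. Define
\begin{equation}\label{Theta}
\Theta(\gamma,M_r)=\max_{0\le\tau\le1}\Big\{\sqrt{\tau r_1^2+(1-\tau)r_2^2}+\sqrt{\tau s_1^2+(1-\tau)s_2^2}\Big\}.
\end{equation}
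Lemma \ref{lemTheta} shows that
\begin{equation}\label{Thetafacts}
\Theta<1\ \text{ for every shock if }1<\gamma\le3,\qquad\qquad \Theta>1\ \text{ if }(\gamma-1)M_r^2>2 .
\end{equation}
All constants below depend only on $\gamma$, the nozzle and the steady solution. In particular, they do not depend on the period.

\begin{theorem}[Existence of time--periodic transonic shock solutions]\label{t1}
Assume \eqref{div}. Let $1<\gamma\le3$ or, more generally, let $\gamma>1$ and $\Theta(\gamma,M_r)\le1$. There are $\epsilon_1,C>0$ with the following property. If $b$ has a period $\cT>0$ and $\|b\|_{C^1}\le\epsilon\le\epsilon_1$, then \eqref{euler}, \eqref{bc} has a $\cT$--periodic transonic shock solution $(v^{(\cT)},\xi^{(\cT)})$ with
\[
\|v^{(\cT)}\|_{C^1_{t,y}}+\|\xi^{(\cT)}\|_{C^2}\le C\epsilon .
\]
\end{theorem}

The stability result does not require periodic data.

\begin{theorem}[Stability]\label{t2}
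Under the assumptions of Theorem \ref{t1} on the steady solution, there are $\epsilon_2\in(0,\epsilon_1)$ and $\beta,C>0$ such that the following hold.
\begin{itemize}
\item[(a)] Compatible $C^1$ data with $\cN(0)+\|b\|_{C^1}\le\epsilon\le\epsilon_2$ generate a unique global transonic shock solution, and
\begin{equation}\label{C1est}
\cN(t)\le Ce^{-\beta t}\cN(0)+C\sup_{0\le\tau\le t}e^{-\beta(t-\tau)}\big(|b(\tau)|+|b'(\tau)|\big).
\end{equation}
\item[(b)] For two such solutions $(v,\xi)$ and $(v^*,\xi^*)$, with boundary data $b$ and $b^*$, the distance $D=\|v-v^*\|+|\xi-\xi^*|$ satisfies
\begin{equation}\label{diffest}
D(t)+|(\xi-\xi^*)'(t)|\le Ce^{-\beta t}D(0)+C\sup_{0\le\tau\le t}e^{-\beta(t-\tau)}|b(\tau)-b^*(\tau)| .
\end{equation}
\item[(c)] If $b$ is $\cT$--periodic, the solution in {\rm(a)} satisfies
\begin{equation}\label{conv}
\|(v-v^{(\cT)})(t)\|+|(\xi-\xi^{(\cT)})(t)|+|(\xi-\xi^{(\cT)})'(t)|\le C\epsilon e^{-\beta t},
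\end{equation}
and the first derivatives of $v-v^{(\cT)}$ tend to zero uniformly in $y$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, a $\cT$--periodic solution with $\cN(0)+\|b\|_{C^1}\le\epsilon_2$ coincides with $(v^{(\cT)},\xi^{(\cT)})$. For $b=0$, the steady transonic shock is exponentially stable in the piecewise $C^1$ norm.
\end{corollary}

The condition $\Theta\le1$ cannot be weakened.

\begin{theorem}[Sharpness]\label{t3}
Let $\gamma>1$ and $M_r$ satisfy \eqref{Mrange} and $\Theta(\gamma,M_r)>1$. There are two $C^\infty$ nozzles with $a'>0$ everywhere, each carrying a steady transonic shock with this value of $M_r$, and there is $c_*>0$, such that the following hold for all small $\epsilon>0$.
\begin{itemize}
\item[(a)] In the first nozzle the linearized problem has an exponentially growing mode. Moreover, for a fixed $v_0\in C_c^\infty((\tx,L);\mathbb R^3)$, the compatible data $b=0$, $\xi(0)=0$, $v(0)=\epsilon v_0$ admit no global solution with $\sup_t\cN\le c_*\sqrt\epsilon$.
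\item[(b)] In the second nozzle, for a fixed $\omega>0$, the data $b_-=0$, $b_+=\epsilon\cos\omega t$ admit no $2\pi/\omega$--periodic solution with $\sup_t\cN\le c_*\sqrt\epsilon$.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{Thetafacts}, Theorem \ref{t3} applies to all sufficiently weak shocks as soon as $\gamma>3$. Thus the conclusion of Theorem \ref{t1}, and likewise that of Theorem \ref{t2}, holds for all shocks in all divergent nozzles if and only if $\gamma\le3$. Part {\rm(a)} of Theorem \ref{t3} asserts linear instability and the failure of \eqref{C1est}. We do not claim that the perturbation grows to order one.
\end{remark}

\begin{remark}
If $x$ lies on the same side of two shocks $\chi$ and $\chi^*$, its two coordinates $y,y^*$ differ by $O(|\chi-\chi^*|)$. Hence \eqref{conv} gives the same decay for $U-U^{(\cT)}$ outside the interval between the shocks, which is the form used in \cite{QWYZ}.
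\end{remark}

\subsection{A sketch of this paper}
In \cite{QWYZ} the waves are estimated in the supremum norm from the outset, and their interaction inside the nozzle is treated as an error. We use the structure of this interaction instead. Lemma \ref{lemEnergy} gives a one--parameter family of energies for the three waves, each of which is dissipated wherever a subsonic flow slows down. All of them are dissipated at the exit. If $\Theta\le1$, one of them is also dissipated at the shock, after a multiple of $\xi^2$ is added. We then pass from $L^2$ to the supremum norm, and apply the resulting estimate to differences of solutions. No derivative is lost, so $C^1$ data suffice.

Several ingredients are borrowed. An energy containing the shock displacement appears in \cite{RXX} for isentropic flow. Diagonal quadratic Lyapunov functions and exponential weights are standard in boundary control \cite{BC}. Our weights were obtained from a time--independent solution of the linearized system, in the manner of the general relative entropy method \cite{MMP}. Integration of a wave along a transversal characteristic goes back to John \cite{John}. Off--diagonal terms are removed as in the damping estimates of \cite{MZ}, and compactness in $C^1$ comes from a modulus of continuity, as in \cite{Qu,QWYZ}. The counterexamples use the compact nozzle limit of Marble and Candel \cite{MC}. It leads to a dispersion relation with two delays, of the type analysed by Foglizzo and Tagger \cite{FT}, where the sum of the acoustic and entropic gains already appears as a threshold. The new points are the identity \eqref{identity} and its consequence that this one limiting geometry decides stability for all divergent nozzles.

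Section \ref{s2} sets up the equations, and Section \ref{s3} establishes the dissipation. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}
\subsection{The steady flow and the problem in a fixed domain}
For $C^1$ solutions, \eqref{euler} reads
\begin{equation}\label{quasi}
U_t+A(U)U_x=-k(x)(\rho u,0,\gamma pu)^\top,\qquad
A(U)=\begin{pmatrix}u&\rho&0\\0&u&\rho^{-1}\\0&\gamma p&u\end{pmatrix}.
\end{equation}
The steady branches $\tU_\pm$ are $C^2$. Along each of them, $a\rho u$, $p\rho^{-\gamma}$ and $B=\frac{u^2}2+\frac{c^2}{\gamma-1}$ are constant. These facts and the steady jump conditions give the classical relations
\begin{equation}\label{steady}
\tilde u'=-\frac{k\tilde u}{1-\tilde M^2},\qquad (\tilde c^2)'=-(\gamma-1)\tilde u\tilde u',\qquad
\frac{u_l}{u_r}-1=\frac{2(1-M_r^2)}{(\gamma+1)M_r^2}=\frac{e_1}{e_2}.
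\end{equation}
Under \eqref{div} we therefore have $\tilde u'\le0\le\tilde c'$ on $I_+$.

In the variables \eqref{vdef}, with $U=\tU(x)+v$, the system becomes
\begin{equation}\label{veq}
v_t+\cA v_y=g(x,v),\qquad \cA=\frac{A(U)-\psi\xi' I}{1+\psi'\xi},
\end{equation}
where $g(x,v)=-k(x)(\rho u,0,\gamma pu)^\top-A(U)\tU'(x)$. The functions $g$ and $g_v$ are $C^1$, and $g(x,0)=0$. The conditions \eqref{RH} take the form
\begin{equation}\label{G}
\mathcal G\big(\xi',\xi,v^-(t,\tx),v^+(t,\tx)\big)=0,\qquad \mathcal G\in C^2,\quad \mathcal G(0)=0 .
\end{equation}
In particular, $\xi'=[\rho u]/[\rho]$ is a $C^2$ function of $\xi$ and $v^\pm(t,\tx)$ that vanishes at the origin. So, as long as $\cN$ is small, $\xi$ is $C^2$, the matrix $\cA$ is $C^1$ and invertible, the Lax inequalities hold automatically, and
\begin{equation}\label{timeder}
|\xi'(t)|+|\xi''(t)|+\|v_t(t)\|\le C\cN(t).
\end{equation}

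\subsection{Variable substitution and the wave decomposition}\label{swave}
For a state $U$ and a variation $(\delta\rho,\delta u,\delta p)$, we use the variables of \cite{MC},
\[
P=\frac{\delta p}{\gamma p},\qquad V=\frac{\delta u}{u},\qquad \sigma=P-\frac{\delta\rho}{\rho},
\]
and we set
\begin{equation}\label{zdef}
H=c^2P+u^2V,\quad N=P+V,\quad Z=uc,\qquad
z=\Big(\frac{H-ZN}{\sqrt Z},\ \sigma,\ \frac{H+ZN}{\sqrt Z}\Big)^{\!\top}.
\end{equation}
Write $z=\cL(U)(\delta\rho,\delta u,\delta p)^\top$. Since
\begin{equation}\label{factor}
H\pm ZN=(c\pm u)(cP\pm uV),
\end{equation}
the rows $l_1,l_2,l_3$ of $\cL(U)$ are left eigenvectors of $A(U)$ for the eigenvalues $u-c$, $u$, $u+c$, and $\cL(U)$ is invertible when $0<u\ne c$. We denote the eigenvalues at $\tU(y)$ by $\tilde\lambda_i(y)$, and put $\tilde\Lambda=\operatorname{diag}(\tilde\lambda_i)$ and $\tilde\cL=\cL(\tU(y))$.

The linearization of \eqref{veq} is $v_t+A(\tU)v_y=g_v(y,0)v$, which is also the linearization of \eqref{quasi} at $\tU$. To compute it, put $\Pi=\gamma^{-1}\ln p$ and write \eqref{quasi} as
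\[
\Pi_t+u(\Pi+\ln u+\ln a)_x=0,\qquad u_t+uu_x+c^2\Pi_x=0,\qquad (\partial_t+u\partial_x)(\Pi-\ln\rho)=0 .
\]
In all linear computations, $\rho,u,p,c,M,Z$ will denote the background values. The variation of $c^2$ is $c^2((\gamma-1)P+\sigma)$, and the background satisfies $c^2\Pi'=-uu'$. With \eqref{steady} we obtain
\begin{equation}\label{linHN}
P_t+uN_y=0,\qquad uV_t+H_y=uu'\sigma,\qquad \sigma_t+u\sigma_y=0 .
\end{equation}
By \eqref{factor}, $\big((u\pm c)^{-1}\partial_t+\partial_y\big)(H\pm ZN)=uu'\sigma\pm Z'N$. Since $N=(z_3-z_1)/(2\sqrt Z)$, it follows that
\begin{equation}\label{linz}
\begin{aligned}
\tilde\lambda_1^{-1}\partial_tz_1+\partial_yz_1&=\frac{uu'}{\sqrt Z}\,z_2-\frac{Z'}{2Z}\,z_3,\\
\tilde\lambda_2^{-1}\partial_tz_2+\partial_yz_2&=0,\\
\tilde\lambda_3^{-1}\partial_tz_3+\partial_yz_3&=\frac{uu'}{\sqrt Z}\,z_2-\frac{Z'}{2Z}\,z_1 .
\end{aligned}
\end{equation}
Thus, on both $I_-$ and $I_+$,
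\begin{equation}\label{Bdef}
z_t+\tilde\Lambda z_y=\bB(y)z,\qquad \bB=\big(\tilde\cL g_v(y,0)+\tilde\Lambda\tilde\cL'\big)\tilde\cL^{-1},
\end{equation}
and the matrix $\bB$ is $C^1$ and \emph{has zero diagonal}.

\section{Structural Dissipation of the Shock and the Nozzle}\label{s3}
\subsection{Shock boundary conditions}
We linearize \eqref{G}, first with $v^-(t,\tx)=0$. Quantities without an index are taken on the right of the shock. Put $m=\rho u$ and $\Delta=u_l-u>0$. The background jumps are
\[
[\rho u]=[B]=0,\qquad [\rho]=\frac{m\Delta}{uu_l},\qquad [p]=-[\rho u^2]=m\Delta,\qquad [\rho E]=B[\rho]-[p].
\]
By \eqref{euler}, displacing the shock by $\xi$ changes the jumps of the three steady fluxes by $(0,km\Delta\xi,0)$ to first order. The variations of the downstream fluxes are
\[
m(N-\sigma),\qquad \rho\big(u^2(N-\sigma)+H\big),\qquad Bm(N-\sigma)+m\Big(H+\frac{c^2\sigma}{\gamma-1}\Big).
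\]
With $X=u\Delta\xi'/u_l$ and $Y=k(\tx)u\Delta\xi$, the linearized conditions are therefore
\[
u^2(N-\sigma)=X,\qquad H=-X-Y,\qquad H+\frac{c^2\sigma}{\gamma-1}=-\frac{u_l}{u}X .
\]
By \eqref{coef} and \eqref{steady}, these give $u^2\sigma=-e_1X+e_2Y$ and $ZN=n_1X+n_2Y$. In terms of
\begin{equation}\label{X12}
X_1=(1+n_1)\frac{u\Delta}{u_l}\,\xi',\qquad X_2=(1+n_2)k(\tx)u\Delta\,\xi,
\end{equation}
they are equivalent to
\begin{equation}\label{shock}
\sqrt Z z_1=-(X_1+X_2),\qquad \sqrt Z z_3=-(r_1X_1+r_2X_2),\qquad u^2z_2=-s_1X_1+s_2X_2 .
\end{equation}
These relations determine $(\xi',z_2,z_3)$ uniquely from $(\xi,z_1)$. If an upstream perturbation is allowed, the linearization of \eqref{G} can thus be written as
\begin{equation}\label{K}
(\xi',z_2^+,z_3^+)=\bK(\xi,z_1^+,z^-)\qquad\text{at }y=\tx,
\end{equation}
with a constant linear map $\bK$. The coefficient of $z_1^+$ in the formula for $z_3^+$ is $r_1$.

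At the exit, \eqref{factor} gives
\begin{equation}\label{exit}
z_1+r_Lz_3=\frac{2c(c-u)}{\sqrt Z}\,P,\qquad r_L=\frac{c-u}{c+u}\Big|_{y=L}\in(0,1).
\end{equation}

All three boundaries are therefore noncharacteristic, and the boundary conditions can be solved for the shock speed and for the waves entering the domain. These are the hypotheses of the local $C^1$ theory of Li and Yu \cite{LY} for fixed and free boundaries. We use it in the following form.

\begin{lemma}[Local existence \cite{LY}]\label{local}
If $b$ is $C^1$, the initial data are $C^1$ and compatible, and $\cN(0)$ is sufficiently small, then a transonic shock solution exists on some interval $[0,T]$ with $T>0$.
\end{lemma}

\subsection{The dissipation coefficient}
For $0<\theta<1$ put
\[
\phi_j(\theta)=\frac{r_j^2}{\theta}+\frac{s_j^2}{1-\theta},\qquad j=1,2 .
\]
The infimum of $x^2/\theta+y^2/(1-\theta)$ is $(|x|+|y|)^2$. Hence
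\begin{equation}\label{maxinf}
\Theta^2=\max_{0\le\tau\le1}\ \inf_{0<\theta<1}\big(\tau\phi_1(\theta)+(1-\tau)\phi_2(\theta)\big).
\end{equation}

\begin{lemma}\label{lemTheta}
Let $M_r$ satisfy \eqref{Mrange}.
\begin{itemize}
\item[(a)] If $\Theta\le1$, there is $\theta\in(0,1)$ with $\phi_1(\theta)\le1$ and $\phi_2(\theta)\le1$.
\item[(b)] If $1<\gamma\le3$, then $\Theta<1$.
\item[(c)] If $(\gamma-1)M_r^2>2$, then $\Theta>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $r_1=r_2=0$, then $n_1=n_2=1$ and $e_1,e_2<1$, so $\theta=1/2$ works. Otherwise $\max(\phi_1,\phi_2)$ tends to infinity at both ends of $(0,1)$, and so has a minimum point $\theta$. At this point, some convex combination of those $\phi_j$ that attain the maximum has zero derivative. That combination is a convex function, so $\theta$ minimizes it. By \eqref{maxinf}, $\max(\phi_1,\phi_2)(\theta)\le\Theta^2$.

(b) By \eqref{maxinf} it suffices to show that $\phi_1,\phi_2<1$ at $\theta=1/(1+n_2)$. This amounts to
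\begin{equation}\label{need}
n_2(1-n_j)^2+\frac{(1+n_2)e_j^2}{n_2}<4n_j,\qquad j=1,2 .
\end{equation}
Note that $0<n_2=(\gamma-1)M_r<2$. For $j=2$, the left side divided by $n_2$ equals $(1-n_2)^2+M_r^2(1+n_2)$, which is less than $1+3$.

Let $j=1$. Since $\gamma\le3$, we have $e_1\le1-M_r^2$, so $n_1\ge M_r$ and $n_2\le2n_1$. Also $n_1n_2=(\gamma-1)(1-e_1)<2$. Hence
\[
n_2(1-n_1)^2\le\max(n_2,n_2n_1^2)\le2n_1 .
\]
Next, $e_1<(\gamma-1)/\gamma$ gives $n_1>1/(\gamma M_r)$. Together with $1+n_2<\gamma$, this yields
\[
\frac{(1+n_2)e_1^2}{n_2}<\frac{\gamma-1}{\gamma M_r}<(\gamma-1)n_1\le2n_1 .
\]
Adding the two bounds proves \eqref{need}.

(c) Here $n_2>e_2>2$. Taking $\tau=0$ in \eqref{Theta} gives $\Theta\ge(n_2-1+e_2)/(n_2+1)>1$.
\end{proof}

\subsection{Structural dissipation}
Given $\theta\in(0,1)$, define a function $\mu$ on $I_+$ and a constant $\alpha>0$ by
\[
\mu(y)=\alpha M(y),\qquad \mu(\tx)=\frac{1-\theta}{1+\theta}.
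\]
Under \eqref{div}, $M$ is nonincreasing on $I_+$, so $0<\mu<1$. We choose the weights
\begin{equation}\label{weights}
q_1=-\frac1{1+\mu},\qquad q_2=\frac{u^2}{2\alpha},\qquad q_3=\frac1{1-\mu},
\end{equation}
and put $Q=\sum_iq_iz_i^2$. Each ratio $q_i/\tilde\lambda_i$ is positive.

\begin{lemma}[Dissipation in the nozzle]\label{lemEnergy}
Assume \eqref{div}. Every $C^1$ solution of \eqref{linz} on $I_+$ satisfies
\begin{equation}\label{identity}
\partial_t\sum_{i=1}^3\frac{q_i}{\tilde\lambda_i}z_i^2+\partial_yQ
=\mu\frac{u'}{u}\,(w_3-w_1+w_2)^2-\mu\frac{c'}{c}\,(w_1+w_3)^2\le0,
\end{equation}
where
\[
w_1=\frac{z_1}{1+\mu},\qquad w_2=\frac{u^2z_2}{\mu\sqrt Z},\qquad w_3=\frac{z_3}{1-\mu}.
\]
\end{lemma}

\begin{proof}
Multiply the $i$th equation of \eqref{linz} by $2q_iz_i$ and add. Since $q_1+q_3=2\mu/(1-\mu^2)$, the left side of \eqref{identity} equals
\[
\mu'(w_1^2+w_3^2)-2\mu\frac{Z'}{Z}w_1w_3+\frac{uu'}{\alpha}z_2^2+\frac{2uu'}{\sqrt Z}z_2(w_3-w_1).
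\]
We have $\mu'/\mu=u'/u-c'/c$ and $Z'/Z=u'/u+c'/c$. So the first two terms add up to
\[
\mu\frac{u'}u(w_3-w_1)^2-\mu\frac{c'}c(w_1+w_3)^2 .
\]
Because $\mu Z=\alpha u^2$, the last two terms add up to $\mu\frac{u'}{u}\big(w_2^2+2w_2(w_3-w_1)\big)$. This proves the identity. The sign follows from $u'\le0\le c'$.
\end{proof}

\begin{lemma}[Dissipation at the boundaries]\label{lemBdry}
Assume \eqref{div} and $\Theta\le1$, and take $\theta$ from Lemma \ref{lemTheta}{\rm(a)}. There are $d,c_0>0$ such that
\begin{align}
Q+2d\,\xi\xi'\le0,\quad |z|^2\ge c_0(\xi^2+\xi'^2)\qquad&\text{at }y=\tx,\text{ if \eqref{shock} holds},\label{Qshock}\\
Q\ge c_0|z|^2\qquad&\text{at }y=L,\text{ if }z_1+r_Lz_3=0.\label{Qexit}
\end{align}
\end{lemma}

\begin{proof}
At $\tx$ we have $\theta=(1-\mu)/(1+\mu)$ and $1-\theta=2\mu/(1+\mu)$. Using $\mu Z=\alpha u^2$ and then \eqref{shock}, we find
\begin{align*}
(1+\mu)ZQ&=\frac{Zz_3^2}{\theta}+\frac{u^4z_2^2}{1-\theta}-Zz_1^2\\
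&=(\phi_1-1)X_1^2+(\phi_2-1)X_2^2-2\Big(1-\frac{r_1r_2}{\theta}+\frac{s_1s_2}{1-\theta}\Big)X_1X_2 .
\end{align*}
The first two terms in the last line are nonpositive. The last bracket is positive, since $r_j^2\le\theta$ and $s_j>0$. By \eqref{X12} and $k(\tx)>0$, the product $X_1X_2$ is a positive multiple of $\xi\xi'$. This gives the first inequality in \eqref{Qshock}. The second holds because $(z_1,z_2)$ determines $(X_1,X_2)$, as $s_1+s_2>0$. Finally, \eqref{Qexit} follows from $r_L<1$ and $|q_1|<q_3$.
\end{proof}

\section{Existence of Time--periodic Transonic Shock Solutions}\label{s4}
In this section and the next we assume \eqref{div} and $\Theta\le1$.

\subsection{A linear estimate in the supremum norm}
\begin{proposition}\label{propLin}
There are $\delta_0,\beta,C>0$, independent of $T$, with the following property. Let $\Lambda=\operatorname{diag}(\lambda_i)$ be $C^1$ on $[0,T]\times I_\pm$, with
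\[
|\Lambda-\tilde\Lambda|+|\partial_y(\Lambda-\tilde\Lambda)|\le\delta_0 .
\]
Let $z$ and $\xi$ be $C^1$, and suppose that a continuous function $f(t)$ bounds each of
\begin{equation}\label{resid}
\begin{gathered}
\|z_t+\Lambda z_y-\bB z\|,\qquad |z^-(t,0)|,\qquad |(z_1^++r_Lz_3^+)(t,L)|,\\
\big|(\xi',z_2^+,z_3^+)-\bK(\xi,z_1^+,z^-)\big|_{y=\tx}.
\end{gathered}
\end{equation}
Then $\|z(t)\|+|\xi(t)|\le C\Phi(t)$ on $[0,T]$, where
\[
\Phi(t)=e^{-\beta t}\big(\|z(0)\|+|\xi(0)|\big)+\sup_{0\le\tau\le t}e^{-\beta(t-\tau)}f(\tau).
\]
\end{proposition}

\begin{proof}
For small $\delta_0$ the speeds $\lambda_i$ stay uniformly away from zero and from each other. Let $T_0$ bound the time that a characteristic spends in $I_-$ or $I_+$. We shall often use that $e^{\beta t}\Phi(t)$ is nondecreasing. The constant $c_0>0$ may decrease from line to line.

\textbf{Step 1. The energy estimate.}
Fix $K\ge1+2\sup|\tilde\Lambda^{-1}\bB|$, with $|\cdot|$ the operator norm. If a scalar function $h(y)$ satisfies $h'=-K|h|$, then solutions of \eqref{Bdef} obey
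\begin{equation}\label{expw}
\partial_t\sum_i\frac{h}{\tilde\lambda_i}z_i^2+\partial_y(h|z|^2)=h'|z|^2+2h\,z\cdot\tilde\Lambda^{-1}\bB z\le-|h||z|^2 .
\end{equation}
With $q_i$ and $d$ as in Lemma \ref{lemBdry}, set $\hat q_i=q_i-\eta e^{Ky}$ on $I_+$ and $\hat q_i=Re^{-Ky}$ on $I_-$. Define
\[
\hat Q=\sum_i\hat q_iz_i^2,\qquad \cE=d\,\xi^2+\int_0^L\sum_i\frac{\hat q_i}{\tilde\lambda_i}z_i^2\,dy .
\]
Fix $\eta>0$ so small that $\hat q_i/\tilde\lambda_i>0$ on $I_+$ and that \eqref{Qexit} persists for $\hat Q$. Then
\[
\hat Q^+(L)\ge c_0|z^+(L)|^2-Cf^2 .
\]
At the shock the term $-\eta e^{Ky}|z|^2$ has the favourable sign. By \eqref{Qshock}, the form $\hat Q^+(\tx)+2d\xi\xi'$ is negative definite on the subspace \eqref{shock}. Young's inequality gives in general
\[
\hat Q^+(\tx)+2d\,\xi\xi'\le-c_0\big(|z^+(\tx)|^2+\xi^2\big)+C\big(|z^-(\tx)|^2+f^2\big).
\]
Now fix $R$ so large that $\hat Q^-(\tx)\ge(C+1)|z^-(\tx)|^2$ with this $C$. At the inlet, $\hat Q^-(0)\le Rf^2$. The functional $\cE$ is equivalent to $\xi^2+\|z\|_{L^2}^2$.

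Multiply the $i$th component of $z_t+\Lambda z_y-\bB z$ by $2\hat q_iz_i/\tilde\lambda_i$, add, and integrate by parts. When $\Lambda=\tilde\Lambda$, the interior quadratic form is the one computed in \eqref{identity} and \eqref{expw}, so it is at most $-c_0|z|^2$. Replacing $\tilde\Lambda$ by $\Lambda$ adds at most $C\delta_0(\|z\|_{L^2}^2+|z|_\partial^2)$, where $|z|_\partial^2$ is the sum of the squares of the four traces. For small $\delta_0$ we conclude that
\[
\cE'+2c_0\big(\cE+|z|_\partial^2\big)\le Cf^2 .
\]
Choose $\beta\in(0,c_0)$ with $r_L|r_1|e^{2\beta T_0}<1$. Gronwall's inequality, followed by an integration in time, gives
\begin{equation}\label{L2}
\xi(t)^2+\|z(t)\|_{L^2}^2+\int_{\max(0,t-T_0)}^t|z|_\partial^2\,d\tau\le C\Phi(t)^2 .
\end{equation}

\textbf{Step 2. Waves on transversal characteristics.}
Let $y=\Gamma(\tau)$, $t_0\le\tau\le t$, be an $i$--characteristic in one of the two strips, and let $j\ne i$. We have
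\[
\big|\partial_t(z_j^2)+\partial_y(\lambda_jz_j^2)\big|\le C(|z|^2+f^2).
\]
Apply Green's formula on the part of $[t_0,t]\times I_\pm$ to the right of $\Gamma$. The curve contributes the integral of $(\lambda_j-\lambda_i)z_j^2$, which has a fixed sign. All other terms are controlled by \eqref{L2}, since $t-t_0\le T_0$. Thus
\[
\int_{t_0}^tz_j(\tau,\Gamma(\tau))^2\,d\tau\le C\Phi(t)^2 .
\]
Since $\bB_{ii}=0$, integration of the $i$th equation along $\Gamma$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{along}
|z_i(t,\Gamma(t))-z_i(t_0,\Gamma(t_0))|\le C\Phi(t).
\end{equation}

\textbf{Step 3. Reflections.}
Let $S_i^\pm=\sup_{\tau\le t}e^{-\beta(t-\tau)}\|z_i^\pm(\tau)\|$. Follow each characteristic backward until it meets the initial line or a boundary. By \eqref{along}, \eqref{resid} and the bound for $\xi$ in \eqref{L2}, we get first $S_i^-\le C\Phi(t)$, and then
\[
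S_1^+\le r_Le^{\beta T_0}S_3^++C\Phi(t),\qquad S_3^+\le|r_1|e^{\beta T_0}S_1^++C\Phi(t),\qquad S_2^+\le CS_1^++C\Phi(t).
\]
The choice of $\beta$ now gives $S_i^+\le C\Phi(t)$.
\end{proof}

\subsection{Contraction and uniform $C^1$ boundedness}
For a solution $(v,\xi)$, let $\cL=\cL(U)$ and let $\Lambda=\operatorname{diag}(\lambda_i)$ be the matrix of eigenvalues of $\cA$, so that $\cL\cA=\Lambda\cL$. If $\cN\le\delta$, then \eqref{timeder} and $\tU\in C^2$ give
\begin{equation}\label{close}
\|\cL-\tilde\cL\|_{C^1_{t,y}}+\|\Lambda-\tilde\Lambda\|_{C^1_{t,y}}\le C\delta .
\end{equation}

\begin{lemma}\label{lemApriori}
If $\delta>0$ is small enough, then \eqref{C1est} and \eqref{diffest} hold on $[0,T]$ for all solutions with $\cN\le\delta$ on $[0,T]$. The constants do not depend on $T$.
\end{lemma}

\begin{proof}
Put $\bar v=v-v^*$, $\bar\xi=\xi-\xi^*$ and $z=\cL\bar v$. The formula $\xi'=[\rho u]/[\rho]$ gives $|\bar\xi'|\le CD$, and hence $\|\cA-\cA^*\|\le CD$. Since $g_x(x,v)=O(|v|)$, subtracting the two equations \eqref{veq} yields
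\begin{equation}\label{diffeq}
\bar v_t+\cA\bar v_y=g(x,v)-g(x^*,v^*)-(\cA-\cA^*)v_y^*=g_v(y,0)\bar v+O(\delta D).
\end{equation}
By \eqref{close} and \eqref{Bdef},
\[
z_t+\Lambda z_y=\cL(\bar v_t+\cA\bar v_y)+(\cL_t+\Lambda\cL_y)\bar v=\bB z+O(\delta D).
\]
Subtracting the two relations \eqref{G} shows that $(z,\bar\xi)$ satisfies \eqref{K} up to $O(\delta D)$. The inlet and the exit are handled by \eqref{bc} and \eqref{exit}. So Proposition \ref{propLin} applies with $f=C\delta D+C|b-b^*|$, and gives
\[
e^{\beta t}D(t)\le CD(0)+C\delta\sup_{\tau\le t}e^{\beta\tau}D(\tau)+C\sup_{\tau\le t}e^{\beta\tau}|b-b^*|(\tau).
\]
For $C\delta\le1/2$ the middle term is absorbed, and \eqref{diffest} follows.

Taking $(v^*,\xi^*)=0$ in \eqref{diffest} bounds $\|v\|+|\xi|$. Next take $(v^*,\xi^*)(t)=(v,\xi)(t+h)$, divide by $h$, and let $h\downarrow0$. By \eqref{timeder} at $t=0$,
\[
\|v_t(t)\|\le Ce^{-\beta t}\cN(0)+C\sup_{\tau\le t}e^{-\beta(t-\tau)}|b'(\tau)| .
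\]
Since $v_y=\cA^{-1}(g-v_t)$, this proves \eqref{C1est}.
\end{proof}

\subsection{Estimates of the continuity modulus}
\begin{lemma}\label{lemUC}
Let $\delta>0$ be small enough and $0<T\le\infty$. If a solution on $[0,T)$ satisfies $\cN\le\delta$, and $b'$ is uniformly continuous on $[0,T)$, then $v_t$ and $v_y$ are uniformly continuous on $[0,T)\times I_\pm$.
\end{lemma}

\begin{proof}
For a bounded function $F$ on one of the strips, or on $[0,T)$, put
\[
\varpi(F)=\lim_{\eta\downarrow0}\ \sup\big\{|F(\mathsf p)-F(\mathsf p')|:\ |\mathsf p-\mathsf p'|\le\eta\big\}.
\]
This seminorm vanishes exactly on uniformly continuous functions, and it satisfies $\varpi(FG)\le\varpi(F)\sup|G|+\varpi(G)\sup|F|$. We call a function \emph{regular} if it is bounded and uniformly continuous. By \eqref{timeder}, $(y,\xi,\xi',v)$ is Lipschitz with values in a compact set. So every continuous function of it is regular.

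Let $\varphi=\cL v_t$ and $\Omega=\max_{i,\pm}\varpi(\varphi_i^\pm)<\infty$. By \eqref{veq} and the formula for $\xi'$,
\begin{equation}\label{osc0}
\varpi(v_t)+\varpi(v_y)+\varpi(\xi'')\le C\Omega .
\end{equation}
We must show that $\Omega=0$.

\textbf{Step 1. The equation along characteristics.}
Let $D_i=\partial_t+\lambda_i\partial_y$. Apply the first equality in \eqref{diffeq} to a time translate by $h$, multiply by $l_i/h$, integrate along an $i$--characteristic, and let $h\to0$. This shows that $\varphi_i$ is $C^1$ along that curve, and that $D_i\varphi_i$ is the $i$th component of
\[
\cL\big(g_vv_t+g_x\psi\xi'-\cA_tv_y\big)+(\cL_t+\Lambda\cL_y)v_t .
\]
By \eqref{Bdef} this expression equals $\bB\varphi+\mathcal R$. Here $\mathcal R$ is a polynomial of degree two in $(v_t,v_y,\xi'')$ with regular coefficients, and the coefficients of its linear terms are $O(\delta)$. Hence $\varpi(\mathcal R)\le C\delta\Omega$, by \eqref{timeder} and \eqref{osc0}.

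For $j\ne i$, the relation $l_j(v_t+\lambda_jv_y)=l_jg$ gives
\[
\varphi_j=\frac{\lambda_j\,l_jD_iv-\lambda_i\,l_jg}{\lambda_j-\lambda_i}.
\]
Introduce the $C^1$ row vector $\mathbf k_i(y)=\sum_{j\ne i}\bB_{ij}\tilde\lambda_j\tilde l_j/(\tilde\lambda_j-\tilde\lambda_i)$. Since $\bB_{ii}=0$, the difference $(\bB\varphi)_i-D_i(\mathbf k_iv)$ is the sum of a regular function and of $D_iv$ multiplied by a regular coefficient of size $O(\delta)$. Therefore
\begin{equation}\label{normal}
D_i(\varphi_i-\mathbf k_iv)=G_i,\qquad G_i\text{ bounded},\qquad \varpi(G_i)\le C\delta\Omega .
\end{equation}

\textbf{Step 2. Propagation from the boundary.}
The speed $\lambda_i$ is Lipschitz and bounded away from zero. So backward $i$--characteristics from two points at distance at most $\eta$ stay within $C\eta$ of each other, and so do their feet. If one foot lies on $t=0$, both lie in a fixed compact set, on which $\varphi_i$ is uniformly continuous. Otherwise both lie on the side $\Sigma_i$ through which the $i$th wave enters the strip. We integrate \eqref{normal} along the two curves, for a time at most $T_0$. As $\mathbf k_iv$ is regular, we obtain
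\[
\varpi(\varphi_i)\le\varpi(\varphi_i|_{\Sigma_i})+C\delta\Omega .
\]

\textbf{Step 3. The boundary conditions.}
Differentiate \eqref{bc} and \eqref{G} in $t$. We find that $\varphi^-(\cdot,0)$ is regular. We also find that $(\varphi,\xi')$ satisfies \eqref{K} and \eqref{exit}, with $\delta p=b_+'$ and with coefficients changed by regular functions of size $O(\delta)$. Step 2 then gives $\varpi(\varphi_i^-)\le C\delta\Omega$ and
\begin{gather*}
\varpi(\varphi_1^+)\le r_L\varpi(\varphi_3^+)+C\delta\Omega,\qquad
\varpi(\varphi_3^+)\le|r_1|\varpi(\varphi_1^+)+C\delta\Omega,\\
\varpi(\varphi_2^+)\le C\varpi(\varphi_1^+)+C\delta\Omega .
\end{gather*}
Since $r_L|r_1|<1$, it follows that $\Omega\le C\delta\Omega$. Thus $\Omega=0$ for small $\delta$.
\end{proof}

\subsection{Construction of the periodic solution}
Fix $\delta$ so small that Lemmas \ref{local}, \ref{lemApriori} and \ref{lemUC} apply.

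\begin{proposition}\label{propGlobal}
If the data are compatible and $\cN(0)+\|b\|_{C^1}$ is small enough, there is a unique global transonic shock solution. It satisfies $\cN\le\delta/2$ for all times.
\end{proposition}

\begin{proof}
Take the data so small that $\cN(0)$ and the right side of \eqref{C1est} are at most $\delta/2$. By Lemma \ref{lemApriori} and the continuity of $\cN$, every solution with these data has $\cN\le\delta/2$ as long as it exists. Then \eqref{diffest} gives uniqueness. Lemma \ref{local} provides a solution on a maximal interval $[0,T^*)$.

Suppose that $T^*<\infty$. By Lemma \ref{lemUC} the solution extends in $C^1$ to $t=T^*$, and its values there are compatible data. Lemma \ref{local} continues it beyond $T^*$. The continuation is $C^1$ across $t=T^*$, because $\xi'$ and $v_t$ are determined by $(\xi,v,v_y)$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
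By Lemma \ref{lemTheta}(b), the case $\gamma\le3$ is contained in the case $\Theta\le1$. Fix a smooth function $\vartheta(t)$ that vanishes near $0$ and equals $1$ for $t\ge1$. Zero initial data are compatible with the boundary data $\vartheta b$. Let $(v,\xi)$ be the resulting global solution. By \eqref{C1est}, $\cN\le C\epsilon$.

For $t\ge1$, this solution and its translate by $\cT$ have the same boundary data. So \eqref{diffest}, started at $t=1$, gives
\[
\|v(t+\cT)-v(t)\|+|\xi(t+\cT)-\xi(t)|\le C\epsilon e^{-\beta t},\qquad t\ge1 .
\]
The right side is summable along $t+n\cT$. Hence $(v,\xi)(\cdot+n\cT)$ converges uniformly, as $n\to\infty$, to a $\cT$--periodic pair $(v^{(\cT)},\xi^{(\cT)})$.

The function $(\vartheta b)'$ is uniformly continuous. By Lemma \ref{lemUC} and \eqref{timeder}, the first derivatives of the translates are bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, the convergence holds in $C^1$ on compact sets. The limit therefore satisfies \eqref{veq}, \eqref{G} and \eqref{bc}, and has $\cN\le C\epsilon$. The remaining bounds follow from \eqref{timeder}.
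\end{proof}

\section{Stability of Time--periodic Transonic Shock Solutions}\label{s5}
\begin{proof}[Proof of Theorem \ref{t2}]
Parts (a) and (b) follow from Proposition \ref{propGlobal} and Lemma \ref{lemApriori}. For (c), take $\epsilon_2$ so small that the periodic solution also has $\cN\le\delta$. Apply Lemma \ref{lemApriori} with $(v^*,\xi^*)=(v^{(\cT)},\xi^{(\cT)})$. Since $b^*=b$ and $D(0)\le C\epsilon$, we obtain \eqref{conv}.

Let $\bar v=v-v^{(\cT)}$. By Lemma \ref{lemUC} with $T=\infty$, the first derivatives of $\bar v$ have a modulus of continuity $\varpi_0$ that is valid for all times. Comparison with one--sided difference quotients of a small step $h$ gives
\[
\|\bar v_t(t)\|+\|\bar v_y(t)\|\le C\epsilon h^{-1}e^{-\beta t}+2\varpi_0(h).
\]
Let first $t\to\infty$ and then $h\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The difference of the two periodic solutions is periodic and tends to zero by \eqref{conv}, so it vanishes. The second assertion is \eqref{C1est} with $b=0$.
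\end{proof}

\section{Sharpness of the Dissipation Condition}\label{s6}
In this section $\Theta(\gamma,M_r)>1$, and we prove Theorem \ref{t3}. The nozzles will be almost straight behind the shock and will open abruptly just before the exit.

\subsection{Nozzles and their dispersion function}
During the construction we measure $y$ from the shock, and take the subsonic interval to be $[0,1]$. Let $u$ be any smooth positive function on $[0,1]$ with $u(0)=1$ and $u'<0$. Put
\[
c^2=M_r^{-2}+\frac{\gamma-1}{2}(1-u^2),\qquad \rho=c^{2/(\gamma-1)},\qquad p=\frac{\rho c^2}{\gamma},\qquad a=\frac1{\rho u}.
\]
This is a steady subsonic flow with $M(0)=M_r$, and $k=-(1-M^2)u'/u>0$. By \eqref{Mrange}, the jump conditions connect its state at $0$ to a supersonic state with positive components. Extend $a$ smoothly to the left, with $a'>0$, over an interval so short that the supersonic branch exists on it. After a translation we have a nozzle and a steady shock of the kind required in Theorem \ref{t3}.

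We look for solutions of the linearized problem that are proportional to $e^{\nu t}$ and vanish upstream. By \eqref{X12} we may normalize them by
\begin{equation}\label{kappa}
X_2=1,\qquad X_1=\frac\nu\kappa,\qquad \kappa=\frac{1+n_2}{1+n_1}\,u_l\,(1-M_r^2)\,|u'(0)| .
\end{equation}
Put $J=H-u^2\sigma/2$. Then \eqref{linHN} becomes
\[
J'=\nu u\Big(\frac\sigma2-V\Big),\qquad N'=-\frac{\nu}{u}P,\qquad \sigma'=-\frac\nu u\sigma .
\]
Thus $W=(J,N,\sigma)^\top$ solves
\begin{equation}\label{W}
W'=\nu\,\mathbf C(u(y))W,
\end{equation}
where the matrix $\mathbf C$ is smooth on $(0,1]$. No derivative of $u$ occurs here. The initial value $W(0)$ is given by \eqref{shock}, and is an affine function of $\nu/\kappa$. Define the entire function
\[
\cD(\nu)=\Big(J+\frac{u^2}2\sigma-u^2N\Big)\Big|_{y=1}=(c^2-u^2)P\big|_{y=1}.
\]
Each zero of $\cD$ gives a nontrivial solution of the linearized problem with $b=0$.

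\begin{lemma}\label{lemZero}
There is a profile $u$ for which $\cD$ has a zero with $\operatorname{Re}\nu>0$. There is another for which $\cD$ has a zero $\nu=i\omega$ with $\omega>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A limiting profile.}
The function $\cD$ depends on $u$ only through $\kappa$, the value $u(1)$, and the coefficient in \eqref{W}. For the moment we treat these as independent. Let $\cD_\infty$ be the function obtained by using a constant $u_*\in(0,1]$ in \eqref{W} and the exit value $u(1)=\sqrt\varsigma\,u_*$, where $0\le\varsigma\le1$. Let $c_*'$ be the sound speed at velocity $u_*$, and $M_*=u_*/c_*'$. In terms of the components of $W(0)$, set
\[
\zeta_\pm=J+\frac{u_*^2}{2}\sigma\pm u_*c_*'N,\qquad \zeta_0=u_*^2\sigma .
\]
These are affine functions of $\nu/\kappa$ whose coefficients are continuous in $u_*$. In a uniform flow the three waves decouple, and they travel with speeds $u_*\pm c_*'$ and $u_*$. Therefore
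\begin{equation}\label{Dinf}
2e^{-\nu/(c_*'-u_*)}\cD_\infty(\nu)=(1+\varsigma M_*)\zeta_-+(1-\varsigma M_*)\zeta_+e^{-\nu\tau_a}-(1-\varsigma)\zeta_0e^{-\nu\tau_e},
\end{equation}
where
\[
\tau_a=\frac1{c_*'-u_*}+\frac1{c_*'+u_*},\qquad \tau_e=\frac1{c_*'-u_*}+\frac1{u_*},\qquad \frac{\tau_a}{\tau_e}=\frac{2M_*}{1+M_*}.
\]

\textbf{Step 2. Choice of the phases.}
For $u_*=1$ and $\nu/\kappa=i\omega_*$ with $\omega_*$ real, \eqref{shock} and \eqref{kappa} give
\[
|\zeta_-|^2=\omega_*^2+1,\qquad |\zeta_+|^2=r_1^2\omega_*^2+r_2^2,\qquad |\zeta_0|^2=s_1^2\omega_*^2+s_2^2 .
\]
So $|\zeta_+|<|\zeta_-|$, and $(|\zeta_+|+|\zeta_0|)/|\zeta_-|$ is the expression in \eqref{Theta} with $\tau=\omega_*^2/(1+\omega_*^2)$. Since $\Theta>1$, we can fix $\omega_*>0$, and then $u_*<1$ close to $1$ with $M_*$ irrational, such that
\[
|R|<1<|R|+|S|,\qquad\text{where }R=\frac{\zeta_+}{\zeta_-}(i\omega_*),\quad S=\frac{\zeta_0}{\zeta_-}(i\omega_*).
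\]
The ratio $\tau_a/\tau_e$ is irrational. By Kronecker's theorem there are $\omega_n\to+\infty$ with
\[
R\,e^{-i\omega_n\tau_a}\to-|R|,\qquad S\,e^{-i\omega_n\tau_e}\to|S| .
\]
Take $\kappa=\omega_n/\omega_*$ and $\nu=i\omega_n+s$. As $n\to\infty$, the expression \eqref{Dinf} divided by $\zeta_-(i\omega_*)$ converges to
\[
F_\varsigma(s)=1+\varsigma M_*-(1-\varsigma M_*)|R|e^{-s\tau_a}-(1-\varsigma)|S|e^{-s\tau_e},
\]
uniformly for $\varsigma\in[0,1]$ and for $s$ in bounded subsets of $\mathbb C$.

For $\varsigma<1$, the function $F_\varsigma$ has a positive derivative on the real axis and changes sign there. So it has a simple real zero $s(\varsigma)$, which is continuous in $\varsigma$. Since $F_0(0)<0<F_1(0)$, there are $0<\varsigma_0<\varsigma_1<1$ with $s(\varsigma_0)>0>s(\varsigma_1)$. By compactness, there is a radius
\[
0<\varrho<\min\{s(\varsigma_0),-s(\varsigma_1)\}
\]
such that, for all $\varsigma\in[\varsigma_0,\varsigma_1]$, the disc $|s-s(\varsigma)|\le\varrho$ contains no other zero of $F_\varsigma$. On the boundary circles, $|F_\varsigma|\ge3\eta$ for some $\eta>0$ independent of $\varsigma$. Fix $n$, and with it $\kappa$, so that $\omega_n>\varrho$ and the error in the above convergence is below $\eta$ on all these discs.

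\textbf{Step 3. Smooth profiles.}
For each large $j$ and each $\varsigma\in\{\varsigma_0,\varsigma_1\}$, choose a smooth profile with $u'<0$, $u(0)=1$, the slope $u'(0)$ required by \eqref{kappa}, and
\[
u(1)=\sqrt\varsigma\,u_*,\qquad |u-u_*|\le1/j\quad\text{on }[1/j,1-1/j].
\]
Convex combinations of these two profiles give a continuous family with the same properties for all $\varsigma\in[\varsigma_0,\varsigma_1]$. The profiles take values in $[\sqrt{\varsigma_0}u_*,1]$, and they tend to $u_*$ in $L^1(0,1)$ as $j\to\infty$, uniformly in $\varsigma$. Gronwall's inequality for \eqref{W} shows that $\cD\to\cD_\infty$, locally uniformly in $\nu$ and uniformly in $\varsigma$.

Fix $j$ large. By Rouch\'e's theorem, $\cD$ has exactly one zero $\nu(\varsigma)$ in the disc $|\nu-i\omega_n-s(\varsigma)|<\varrho$, and none on its boundary. This zero is continuous in $\varsigma$ and has positive imaginary part. Moreover, $\operatorname{Re}\nu(\varsigma_0)>0>\operatorname{Re}\nu(\varsigma_1)$. The profile with $\varsigma=\varsigma_0$ proves the first assertion, and the intermediate value theorem gives the second.
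\end{proof}

\subsection{Failure of the nonlinear estimates}
\begin{proof}[Proof of Theorem \ref{t3}]
Take the two nozzles and the zeros $\nu$ from Lemma \ref{lemZero}, and return to the coordinate $y\in[0,L]$. The first zero gives the growing mode in (a).

Let $(v,\xi)$ be a global solution with the data of (a), where $v_0$ is chosen below, or a periodic solution with the data of (b). Suppose that $\delta=\sup_t\cN$ is small. By \eqref{veq}--\eqref{timeder}, $z=\tilde\cL v$ and $\xi$ satisfy \eqref{Bdef} and \eqref{K} with errors $O(\delta^2)$, uniformly in $t$. Let a hat denote integration against $e^{-\nu t}\,dt$, over $(0,\infty)$ in case (a) and over $(0,2\pi/\omega)$ in case (b). Put $v_0=0$ in case (b). Integration by parts gives, in both cases,
\[
\tilde\Lambda\hat z'+(\nu-\bB)\hat z=\epsilon\tilde\cL v_0+O(\delta^2),\qquad \widehat{\xi'}=\nu\hat\xi .
\]
On $I_-$ we have $v_0=0$ and $\hat z(0)=0$, so $\hat z^-=O(\delta^2)$. Consequently, up to $O(\delta^2)$, the vector $\hat z^+(\tx)$ is a multiple of the initial vector used to define $\cD(\nu)$. Since $\cD(\nu)=0$, this multiple contributes nothing to the pressure at the exit. Variation of constants gives
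\begin{equation}\label{solv}
\hat b_+=\epsilon\int_{\tx}^L\Psi(y)v_0(y)\,dy+O(\delta^2).
\end{equation}
Here $\Psi(y)$ is the last row of $\tilde\cL(L)^{-1}\mathbf S(L,y)\tilde\Lambda(y)^{-1}\tilde\cL(y)$, and $\mathbf S$ is the fundamental matrix of the homogeneous equation. As a row of an invertible matrix, $\Psi$ vanishes nowhere.

In case (a), choose a real $v_0\in C_c^\infty((\tx,L);\mathbb R^3)$ for which the integral in \eqref{solv} is not zero. In this case $\hat b_+=0$. In case (b) the integral is absent and $\hat b_+=\pi\epsilon/\omega$. Either way, \eqref{solv} gives $\epsilon\le C\delta^2$. This excludes $\delta\le c_*\sqrt\epsilon$ when $Cc_*^2<1$.
\end{proof}

\end{document}
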